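\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\CO}{\mathcal{O}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ch}{\mathrm{ch}}

\begin{document}
\title{Slope Inequalities for Families of Curves\\
over Bases of Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

We prove a slope inequality for semistable families of curves over projective varieties of any dimension, with a constant independent of the genus. This answers a question of T. Zhang \cite{Zh1, Zh2} for semistable families. We also show that the inequality known in low dimensions and over special bases fails for general fibrations in every dimension at least $14$.

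All varieties are defined over an algebraically closed field of characteristic zero, unless stated otherwise. Line bundles are often written additively.

\subsection{The slope inequality}

Let $f:X\to Y$ be a family of curves of genus $g\geq 2$ over a projective variety. Put $n=\dim X$, and let $K_{X/Y}$ be the class of the relative dualizing sheaf $\omega_f$. Consider the inequality
\begin{equation}\label{factorial}
K_{X/Y}^n\ \geq\ 2\,n!\,\frac{g-1}{g+n-2}\ \ch_{n-1}(f_*\omega_f).
\end{equation}
For relatively minimal fibrations with $n=2$, this is the slope inequality of Cornalba--Harris \cite{CH} and Xiao \cite{Xi}. Zhang proved it for $n=3$ in \cite{Zh1}, and asked whether there is an inequality of Cornalba--Harris--Xiao type between $K_{X/Y}^n$ and $\ch_{n-1}(f_*\omega_f)$ in every dimension. As evidence, he proved \eqref{factorial} for semistable fibrations whose base is smooth and finitely covered by an abelian variety or a smooth toric Fano variety. See \cite[\S1.3]{Zh2}. We know of no earlier result over an arbitrary base for even $n\geq 4$.

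By a \emph{semistable family} we mean a flat projective morphism onto a projective variety whose geometric fibers are Deligne--Mumford semistable curves of genus $g\geq2$. For such a family, set
$$
\theta=\begin{cases} 1/(2g-2) & \text{if the general fiber is smooth},\\ 1&\text{otherwise}.\end{cases}
$$
If $n\geq 3$ is odd, then $\ch_{n-1}(f_*\omega_f)=0$ by Mumford \cite{Mu}. Our main theorem covers all the remaining dimensions.

\begin{theorem}\label{main1}
Let $f:X\to Y$ be a semistable family, with $n=\dim X\geq 4$ even. Then
$$
K_{X/Y}^n\ \geq\ \frac{n!}{2\sum_{j=1}^{\lceil n/4\rceil}(j+\theta)^n}\ \ch_{n-1}(f_*\omega_f).
$$
Moreover,
$$
K_{X/Y}^n\ \geq\ e^{-6}\left(\frac4e\right)^n\,\bigl|\ch_{n-1}(f_*\omega_f)\bigr|.
$$
\end{theorem}

As in the classical case, the constants stay away from zero as $g\to\infty$. This is the difficulty of the problem. For a fixed genus, one can compare both sides with $c_1(f_*\omega_f)^{n-1}$ by means of the Weierstrass divisor, but the resulting constant tends to zero as $g$ grows.

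The proof also gives a positivity theorem for the pluricanonical direct images.

\begin{theorem}\label{main2}
Let $f:X\to Y$ be a semistable family, with $n=\dim X\geq3$. For every integer $m\geq n/2$,
$$
0\ \leq\ \ch_{n-1}(f_*\omega_f^{\otimes m})\ \leq\ \frac{(m+\theta)^n}{n!}\,K_{X/Y}^n.
$$
\end{theorem}

The lower bound is not a consequence of the nefness of $f_*\omega_f^{\otimes m}$. In fact, we will see that it can fail whenever $4\mid n$ and $m\leq n/(2\pi e)$. So a condition on $m$ that is linear in $n$ is necessary.

\subsection{The size of the constant}

The constant in Theorem \ref{main1} grows exponentially with $n$, while the one in \eqref{factorial} grows factorially. The next theorem shows that the former is the correct behavior. Denote by $B_n$ the Bernoulli numbers.

\begin{theorem}\label{main3}
There are flat fibrations $f:X\to Y$ by curves of arbitrarily large genus, with $X$ and $Y$ smooth and projective and $K_{X/Y}$ nef, of the following two kinds.
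\begin{itemize}
\item[(1)] The dimension $n\geq 2$ of $X$ is any even integer, $f$ is smooth, and
$$K_{X/Y}^n=\frac{n!}{B_n}\,\ch_{n-1}(f_*\omega_f)>0.$$
\item[(2)] The dimension $n\geq14$ of $X$ is arbitrary, and
$$K_{X/Y}^n=\frac67\,n!\ \ch_{n-1}(f_*\omega_f)>0.$$
\end{itemize}
In particular, \eqref{factorial} is false for every $n\geq14$. For $n=14,18,22,\dots$, it is false even for smooth families.
\end{theorem}

Part (1) is a direct combination of Kodaira's construction \cite{Ko} and Mumford's formula \cite{Mu}.

For even $n\geq4$, let $\gamma_n$ be the largest constant such that $K_{X/Y}^n\geq\gamma_n|\ch_{n-1}(f_*\omega_f)|$ for all semistable families with $\dim X=n$. Since $|B_n|=2\,n!\,\zeta(n)/(2\pi)^n$, Theorems \ref{main1} and \ref{main3} give
$$
e^{-6}(4/e)^n\ \leq\ \gamma_n\ <\ \tfrac12(2\pi)^n.
$$

We do not determine $\gamma_n$, and we do not decide \eqref{factorial} for $4\leq n\leq13$. Semistability is used in an essential way in Theorem \ref{main1}, so Zhang's question remains open for fibrations with worse fibers.

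\subsection{Ideas of proofs}

\subsubsection*{Frobenius base change}

Reduce the family modulo a large prime $p$, and pull it back by the Frobenius of $Y$. Write $h^i(m)$ for the dimension of the $i$-th cohomology of $\omega^{\otimes m}$ on the new family, after a small twist from the base. Then
$$
\sum_i(-1)^ih^i(m)\ \approx\ p^{n-1}\,\ch_{n-1}(f_*\omega_f^{\otimes m}),
$$
and an effective Hilbert--Samuel inequality bounds $h^0(m)$ in terms of $p^{n-1}K_{X/Y}^n$. This strategy is due to Yuan--Zhang \cite{YZ1} for $n=2$ and to Zhang \cite{Zh1} for $n=3$. In those dimensions $h^0$ is the only positive term that matters. For $n\geq4$ one must also control $h^2,h^4,\dots$.

\subsubsection*{New ingredients}

We control the higher cohomology by the Cartier sequence of the family. Its use together with Serre vanishing is in the spirit of Deligne--Illusie \cite{DI}, and the cohomology of Frobenius pull-backs was studied systematically by Arapura \cite{Ara}. Here the sequence has two consequences.

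\begin{itemize}
\item[(1)] It trades two cohomological degrees for one power of $\omega$. This gives $h^{2j-2}(1)\leq h^0(j)$, and so reduces the problem to bounds on linear series.
\item[(2)] Together with Serre duality, it gives the symmetry $h^i(1)\approx h^{n-2-i}(1)$. Hence only the powers $j\leq\lceil n/4\rceil$ are needed, which accounts for the factor $(4/e)^n$.
\end{itemize}

\section{The slope inequality}

This section proves Theorems \ref{main1} and \ref{main2}. We first establish two general tools, and then apply them to the reductions of $f$. Throughout, $d=n-1$ denotes the dimension of the base. A line bundle on the base and its pull-back to a family are denoted by the same letter.

\subsection{Linear series on families of curves}

The following is a relative counterpart of the effective Hilbert--Samuel inequality of \cite[Theorem 1.1]{YZ2}. For divisors of degree at most $2g-2$ on the fibers, bounds of Clifford type are given in \cite{Zh1,Zh2}. We need all degrees and all characteristics. The proof filters the sections by a valuation, as in the theory of Okounkov bodies \cite{LM}.

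\begin{prop}\label{HS}
Let $\pi:W\to Y$ be a morphism of integral projective varieties over an algebraically closed field of any characteristic. Assume that $Y$ is smooth of dimension $d$, and that $\dim W=n=d+1$. Let $P\in W$ be a closed point where $\pi$ is smooth, and let $C$ be the irreducible component of the fiber through $P$. Let $L$ be ample on $W$ and $A$ very ample on $Y$. Put $\delta=L\cdot C$. Then
$$
h^0(W,L)\ \leq\ \frac1{n!}\left(\Bigl(1+\frac1\delta\Bigr)L+dA\right)^n.
$$
\end{prop}

\begin{proof}
Choose $t_0,\dots,t_d\in H^0(Y,A)$ such that $t_0(\pi(P))\neq0$ and the functions $x_i=t_i/t_0$ are local parameters at $\pi(P)$. Complete them to local parameters $x_1,\dots,x_d,z$ at $P$. For a nonzero section $s$ of a line bundle $M$ on $W$, let $\nu(s)\in\ZZ^n$ be the lexicographically least exponent in the expansion of $s$ at $P$. Then $\nu$ is additive on products, and it takes exactly $h^0(W,M)$ values on the nonzero sections of $M$.

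For large $l$, the restriction $H^0(W,lL)\to H^0(C,lL)$ is surjective. By Riemann--Roch on $C$, there is an integer $c$, independent of $l$, such that every integer $\beta$ with
$$0\leq\beta<q:=l\delta-c$$
is the vanishing order at $P$ of a section of $lL|_C$. A lift $\sigma_\beta\in H^0(W,lL)$ of this section has $\nu(\sigma_\beta)=(0,\dots,0,\beta)$.

Take $0\neq s\in H^0(W,L)$ and $(\alpha_1,\dots,\alpha_d,\beta)\in\{0,\dots,q-1\}^n$. The section
$$
s^q\cdot t_0^{dq-\sum\alpha_i}\,t_1^{\alpha_1}\cdots t_d^{\alpha_d}\cdot\sigma_\beta
$$
has valuation $q\nu(s)+(\alpha_1,\dots,\alpha_d,\beta)$. This vector determines both $\nu(s)$ and $(\alpha_1,\dots,\alpha_d,\beta)$. Hence
$$
q^n\,h^0(W,L)\ \leq\ h^0\bigl(W,(q+l)L+dqA\bigr).
$$
The line bundle on the right differs by a fixed line bundle from $l$ times the ample line bundle $(\delta+1)L+d\delta A$. Divide by $q^n$ and let $l\to\infty$.
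\end{proof}

\subsection{The Cartier sequence}

Let $f:X\to Y$ be a family of stable curves over a smooth variety over an algebraically closed field of characteristic $p>0$. Let $f':X'\to Y$ be its base change by the absolute Frobenius $F$ of $Y$. The absolute Frobenius of $X$ factors as
$$
X\stackrel{\phi}{\longrightarrow}X'\stackrel{\rho}{\longrightarrow}X,
$$
where $\phi$ is a finite morphism over $Y$ and $\rho$ is the projection. We have $\omega_{f'}=\rho^*\omega_f$ and $\phi^*\omega_{f'}=\omega_f^{\otimes p}$.

The next lemma is a special case of the logarithmic Cartier isomorphism \cite[Theorem 4.12]{Ka}. We recall the local computation.

\begin{lemma}\label{cartier}
There is an exact sequence of $\CO_{X'}$-modules
$$
0\longrightarrow\CO_{X'}\longrightarrow\phi_*\CO_X\stackrel{\mathrm d}{\longrightarrow}\phi_*\omega_f\longrightarrow\omega_{f'}\longrightarrow0.
$$
\end{lemma}

\begin{proof}
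The map $\mathrm d$ is the composition $\CO_X\to\Omega_{X/Y}\to\omega_f$. On the smooth locus of $f$, the statement is Cartier's theorem.

\'Etale locally at a node, $X$ is given by $R[x,y]/(xy-t)$ with $t\in R$. Then $X'$ is given by $R[x',y']/(x'y'-t^p)$, with $\phi^*x'=x^p$ and $\phi^*y'=y^p$. The ring of $X$ has the $R$-basis $1,x^i,y^i$ $(i\geq1)$, and $\omega_f$ is generated by $\eta=\mathrm dx/x=-\mathrm dy/y$. We have
$$\mathrm d(x^i)=ix^i\eta,\qquad \mathrm d(y^i)=-iy^i\eta.$$
So the kernel of $\mathrm d$ is $\CO_{X'}$, and the cokernel is the free $\CO_{X'}$-module generated by $\eta$. On the smooth locus, which is schematically dense, the Cartier operator sends $\eta$ to the generator $\mathrm dx'/x'=-\mathrm dy'/y'$ of $\omega_{f'}$. It therefore extends uniquely to an isomorphism from the cokernel to $\omega_{f'}$.
\end{proof}

\subsection{Cohomology after Frobenius base change}

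\subsubsection*{Reduction modulo $p$}

Let $f:X\to Y$ be a semistable family in characteristic zero, with $n\geq3$. Write
$$K=K_{X/Y},\qquad E_m=f_*\omega_f^{\otimes m}\quad(m\geq1).$$
The sheaves $R^if_*\omega_f^{\otimes m}$, for $m\geq0$, are locally free and commute with base change. Also $R^1f_*\omega_f=\CO_Y$, and $R^1f_*\omega_f^{\otimes m}=0$ for $m\geq2$.

The numbers $K^n$ and $\ch_d(E_m)$ do not change if we pull back to a resolution of $Y$ and pass to the stable model. So we assume that $Y$ is smooth and $f$ is stable. Then $K$ is relatively ample, and it is nef by Arakelov's theorem (see \cite[Theorem 0.4]{Ke} for arbitrary stable families).

Fix a very ample line bundle $A$ on $Y$ such that $A-K_Y$ is very ample, and fix smooth divisors $H\in|A|$ and $H_1\in|A-K_Y|$. Note that $K+tA$ is ample for every $t>0$. Fix also an integer $M\geq n$.

Spread these data out over an integral scheme $S$, flat and of finite type over $\ZZ$. We keep the stability of $f$, the smoothness of $Y,H,H_1$ and the very ampleness of $A$. If the general fiber of $f$ is smooth, we keep this too.

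Let $b$ be a positive integer. Shrink $S$ so that $2bMK+A$ is ample over $S$. Take the geometric fiber over a closed point of $S$ whose residue characteristic $p$ is sufficiently large in terms of $b$, and denote it again by $f:X\to Y$. Intersection numbers and Chern numbers are unchanged. Put
$$a=\lfloor p/b\rfloor,\qquad\text{so that}\qquad \frac1{2b}\leq\frac ap\leq\frac1b.$$
The constants implied by $O(\cdot)$ below depend on the data over $S$ and on $M$. \emph{They do not depend on $b$ or on the closed point.}

Let $K'=\rho^*K$, and define
$$
h^i(m)=h^i(X',\,mK'+aA).
$$

\subsubsection*{Shifting the degree}

\begin{prop}\label{shift}
For $1\leq m\leq M$, the following hold.
\begin{itemize}
\item[(1)] $h^{i+2}(m)=h^i(m+1)$ for $i\geq1$.
\item[(2)] $h^2(m)\leq h^0(m+1)$.
\item[(3)] $h^1(m)\leq h^0(m)+p^d\,m^dK^n/d!+O(p^d/b)$.
\end{itemize}
In addition,
\begin{itemize}
\item[(4)] $h^{i+2}(0)=h^i(1)$ for $i\geq2$.
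\end{itemize}
\end{prop}

\begin{proof}
For $0\leq m\leq M$, put $L'=mK'+aA$ and $L=\phi^*L'=pmK+aA$. Tensor the sequence of Lemma \ref{cartier} by $L'$, and split it into
$$
0\to L'\to\phi_*L\to\CB\to0,\qquad
0\to\CB\to\phi_*(L+K)\to L'+K'\to0.
$$

Assume first that $m\geq1$. Write $p=ab+c$ with $0\leq c<b$. Then
$$L=a(bmK+A)+cmK.$$
Here $bmK+A$ is ample over $S$, and $cm$ takes finitely many values. By Serre vanishing over $S$ and base change, $L$ and $L+K$ have no higher cohomology once $p$ is large. Thus for $i\geq1$,
$$
H^i(\CB)\cong H^{i+1}(L'),\qquad H^i(L'+K')\cong H^{i+1}(\CB).
$$
Furthermore, $H^0(L'+K')\to H^1(\CB)$ is surjective. This proves (1) and (2).

The two sequences also give
$$
h^1(L')-h^0(L')=h^0(\CB)-h^0(L)\leq\chi(X,L+K)-\chi(X,L).
$$
The function $\chi(X,xK+yA)$ is a fixed polynomial of degree $n$ with leading part $(xK+yA)^n/n!$. So the right-hand side equals $K\cdot(pmK+aA)^d/d!+O(p^{d-1})$. This proves (3).

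Now let $m=0$. The Leray spectral sequence and Serre vanishing on $Y$ show that $H^i(X,aA)=H^i(X,K+aA)=0$ for $i\geq2$. Hence the two isomorphisms above still hold for $i\geq2$. This proves (4).
\end{proof}

\subsubsection*{Symmetry}

\begin{lemma}\label{twist}
For every $j$,
$$h^j(X',K'+K_Y-aA)=h^j(1)+O(p^d/b).$$
\end{lemma}

\begin{proof}
Let $D$ be $H$ or $H_1$, and let $X'_D$ be its preimage in $X'$. We claim that
\begin{equation}\label{divisor}
h^j(X'_D,K'+cA)=O(p^{d-1})\qquad\text{for all $j$ and all } |c|\leq p.
\end{equation}

First, $h^j(D,cA)=O((1+|c|)^{d-1})$ for all $c\in\ZZ$. Indeed, when $|c|$ exceeds a bound depending only on the data over $S$, Serre vanishing and duality leave at most one nonzero group, whose dimension is $|\chi(D,cA)|$. For the finitely many other values of $c$, the dimensions are bounded over $S$.

Next, choose over $S$ an exact sequence of vector bundles
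$$G_d\to\cdots\to G_0\to E_1|_D\to0,\qquad G_k=\CO_D(-c_kA)^{\oplus r_k}.$$
All its kernels are locally free, so it stays exact on each fiber and after pull-back by Frobenius. Since $\dim D=d-1$, we obtain
$$
h^j\bigl(D,F^*E_1\otimes\CO_D(cA)\bigr)\leq\sum_{k=0}^d r_k\,h^{j+k}\bigl(D,(c-pc_k)A\bigr)=O(p^{d-1}).
$$
The direct images of $K'$ on $D$ are $F^*E_1|_D$ and $\CO_D$. So \eqref{divisor} follows from the Leray spectral sequence.

We pass from $K_Y-aA$ to $aA$ by adding $H_1$ once and then adding $H$ a further $2a-1$ times. By \eqref{divisor} and the restriction sequences on $X'$, each step changes $h^j$ by $O(p^{d-1})$. As $a\leq p/b$, the lemma follows.
\end{proof}

\begin{prop}\label{symmetry}
We have $h^i(1)=0$ for $i\geq n-1$, and
$$h^i(1)=h^{n-2-i}(1)+O(p^d/b)\qquad\text{for } 2\leq i\leq n-2.$$
\end{prop}

\begin{proof}
The projective scheme $X'$ is Gorenstein of pure dimension $n$, with dualizing sheaf $K'+K_Y$. For $i\geq2$, Proposition \ref{shift}(4) and Serre duality give
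$$
h^i(1)=h^{i+2}(X',aA)=h^{n-2-i}(X',K'+K_Y-aA).
$$
This is zero for $i\geq n-1$. For the other values of $i$, apply Lemma \ref{twist}.
\end{proof}

\subsubsection*{Numerical inequalities}

\begin{prop}\label{numerical}
For $1\leq m\leq M$,
\begin{eqnarray*}
\sum_i(-1)^ih^i(m)&=&p^d\,\ch_d(E_m)+O(p^d/b),\\
h^0(m)&\leq&p^d\,\frac{(m+\theta)^n}{n!}\,K^n+O(p^d/b).
\end{eqnarray*}
\end{prop}

\begin{proof}
For $m\geq2$, the alternating sum is $\chi(Y,F^*E_m\otimes\CO_Y(aA))$. For $m=1$, one must subtract $\chi(Y,aA)=O(p^d/b)$ from this. Since $\ch_j(F^*E_m)=p^j\ch_j(E_m)$, the first formula follows from Hirzebruch--Riemann--Roch.

The morphism $\rho$ is finite and flat of degree $p^d$, and $\rho^*A=pA$. Hence for all $x,y$,
\begin{equation}\label{degree}
(xK'+yA)^n=p^d\Bigl(xK+\frac ypA\Bigr)^n.
\end{equation}
Also $L'=mK'+aA$ is ample, because it is the pull-back of $mK+(a/p)A$ and $a/(pm)\geq1/(2bM)$.

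The scheme $X'$ is reduced, so $H^0(X',L')$ embeds in the direct sum of the spaces $H^0(W,L')$, where $W$ runs over the irreducible components of $X'$. Each $W$ contains a point where $f'$ is smooth. Apply Proposition \ref{HS} at such a point. By stability, $\delta\geq m$. If the general fiber is smooth, we choose the point on a smooth fiber, and then $\delta=m(2g-2)$. In both cases $1/\delta\leq\theta/m$. Summing over $W$, we get
$$
h^0(m)\leq\frac1{n!}\left(\Bigl(1+\frac\theta m\Bigr)L'+dA\right)^n.
$$
The second formula now follows from \eqref{degree}.
\end{proof}

\subsection{Proofs of the main theorems}

\subsubsection*{Proof of Theorem \ref{main1}}

Take $M=n$, and put $s=\lceil n/4\rceil$. For $1\leq j\leq s$, Proposition \ref{shift}(1) and (2) give
$$
h^{2j-2}(1)\leq h^0(j),\qquad h^{2j-1}(1)=h^1(j).
$$
By Proposition \ref{shift}(3) and Proposition \ref{numerical}, it follows that
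\begin{eqnarray*}
p^{-d}\,h^{2j-2}(1)&\leq&\frac{(j+\theta)^n}{n!}\,K^n+O(1/b),\\
p^{-d}\,h^{2j-1}(1)&\leq&\frac{(j+\theta)^n+nj^{n-1}}{n!}\,K^n+O(1/b).
\end{eqnarray*}
These estimates cover all degrees $i\leq n/2-1$.

By Proposition \ref{symmetry}, the only other degrees that contribute are those with $n/2\leq i\leq n-2$. Each of them can be replaced by $n-2-i$, which is less than $n/2$ and has the same parity as $i$. Thus, up to $O(p^d/b)$, the sum of $h^i(1)$ over all even $i$ is at most twice the sum over even $i\leq n/2-1$. The same is true for odd $i$.

Insert this in the first formula of Proposition \ref{numerical}, divide by $p^d$, and let $b\to\infty$. We obtain
$$
-\frac{2K^n}{n!}\sum_{j=1}^s\bigl((j+\theta)^n+nj^{n-1}\bigr)\ \leq\ \ch_{n-1}(E_1)\ \leq\ \frac{2K^n}{n!}\sum_{j=1}^s(j+\theta)^n.
$$
The upper bound is the first inequality of the theorem.

For the second one, note that $\theta\leq1$ and $s+1\leq(n+6)/4\leq(n+1)/2$. Comparison with integrals gives
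$$
\sum_{j=1}^s(j+1)^n\leq(s+1)^n+\frac{(s+1)^{n+1}}{n+1}\leq\frac32(s+1)^n,
\qquad
\sum_{j=1}^snj^{n-1}\leq(s+1)^n.
$$
Hence
$$|\ch_{n-1}(E_1)|\leq\frac{5(s+1)^n}{n!}\,K^n.$$
Finally, $(s+1)^n\leq e^6(n/4)^n$, and $n!\geq\sqrt{2\pi n}\,(n/e)^n\geq5(n/e)^n$ for $n\geq4$. The theorem follows. \qed

\subsubsection*{Proof of Theorem \ref{main2}}

Take $M=\max\{n,m\}$. For $i\geq1$, we have $i+2m-2\geq n-1$. So Propositions \ref{shift}(1) and \ref{symmetry} give
$$h^i(m)=h^{i+2m-2}(1)=0.$$
The alternating sum in Proposition \ref{numerical} is therefore equal to $h^0(m)\geq0$. Divide the two formulas of that proposition by $p^d$, and let $b\to\infty$. \qed

\section{Examples}

This section proves Theorem \ref{main3}. We are back in characteristic zero.

\subsection{Smooth families}

We first recall the iterated form of Kodaira's construction \cite{Ko}.

\begin{lemma}\label{kodaira}
For every $d\geq1$, there are smooth families $f:X\to Y$ of arbitrarily large genus, with $Y$ smooth and projective of dimension $d$, such that:
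\begin{itemize}
\item[(1)] $X$ is a double cover of a smooth family pulled back from a variety of dimension $d-1$, branched along two disjoint sections;
\item[(2)] $K_{X/Y}^{d+1}>0$.
\end{itemize}
\end{lemma}

\begin{proof}
We construct by induction families whose moduli map is generically finite onto its image. The induction starts with a curve of large genus over a point. All base changes below are generically finite, with smooth projective source. After such a base change, a line bundle of even degree on the fibers acquires a square root: one first chooses a square root in the relative Picard scheme, and then extracts a square root of a line bundle on the base.

Let $C\to B$ be the family over a base of dimension $d-1$. After a base change, replace it by a family of connected \'etale double covers of its fibers. It then has a fiberwise involution $\iota$ without fixed points. The diagonal and the graph of $\iota$ are disjoint sections of $C\times_BC\to C$. After a base change $Y\to C$, let $X$ be a double cover branched along these two sections. A curve of genus at least two has finitely many involutions, so the moduli map of $f:X\to Y$ is again generically finite onto its image. This gives (1).

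For (2), write $K=K_{X/Y}$ and $\kappa_1=f_*(K^2)=12\,c_1(f_*\omega_f)$. The class $\kappa_1$ comes from an ample class on the moduli space $M_g$, so it is nef and big.

We check that $4g(g-1)K-f^*\kappa_1$ is nef. It is positive on the fibers. A horizontal curve becomes, after base change, a section $\sigma$ of a smooth family over a curve. On this surface $\sigma^2=-K\cdot\sigma$, and the Hodge index theorem gives $(K-(2g-2)\sigma)^2\leq0$. This says that $K^2\leq4g(g-1)\,K\cdot\sigma$, as required. Consequently,
$$
\bigl(4g(g-1)\bigr)^dK^{d+1}\ \geq\ K\cdot(f^*\kappa_1)^d=(2g-2)\,\kappa_1^d>0.
$$
\end{proof}

For a smooth family and $m\geq1$, Grothendieck--Riemann--Roch gives, as in \cite{Mu},
\begin{equation}\label{GRR}
\ch_{n-1}(f_*\omega_f^{\otimes m})=\int_X\frac{Ke^{mK}}{e^K-1}
=\frac{K^n}{n!}\Bigl(B_n+n\sum_{j=1}^{m-1}j^{n-1}\Bigr).
\end{equation}
Taking $m=1$ and the families of Lemma \ref{kodaira}, we obtain Theorem \ref{main3}(1).

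If $4\mid n$, then $B_n<-(n/(2\pi e))^n$, while $n\sum_{j<m}j^{n-1}\leq m^n$. So \eqref{GRR} is negative for $m\leq n/(2\pi e)$, as stated after Theorem \ref{main2}.

\subsection{Quadratic twists}

Let $f_0:X_0\to Y_0$ be a family from Lemma \ref{kodaira} with $d=13$, and put $K_0=K_{X_0/Y_0}$. Since $B_{14}=7/6$, it proves Theorem \ref{main3}(2) for $n=14$.

The covering involution gives a decomposition $f_{0*}\omega_{f_0}=E^+\oplus E^-$. The invariant part $E^+$ is pulled back from a variety of dimension $12$, so $\ch_{13}(E^+)=0$. Hence
$$
\ch_{13}(E^-)=\frac76\cdot\frac{K_0^{14}}{14!}.
$$

Now let $n=14+r$ with $r\geq1$. Let $Q\to\PP^r$ be the double cover branched along a smooth quadric. Its relative canonical bundle is the pull-back of $\CO(1)$. The direct image of this bundle is $\CO\oplus\CO(1)$, where the first summand is invariant and the second is anti-invariant.

Divide $X_0\times Q$ by the diagonal involution. Its fixed locus is smooth of codimension two, so the quotient has only transversal $A_1$ singularities. Blowing them up gives a crepant resolution $X$, with a morphism
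$$f:X\to Y=Y_0\times\PP^r.$$
The singular locus of the quotient is finite over $Y$. So all fibers of $f$ have dimension one, and $f$ is flat. Its general fiber is a fiber of $f_0$.

The relative canonical class of the quotient pulls back to the nef class $K_0+h$ on $X_0\times Q$, where $h$ comes from the hyperplane class of $\PP^r$. Thus $K_{X/Y}$ is nef. Since $h^r=2$ on $Q$,
$$
K_{X/Y}^n=\frac12(K_0+h)^n=\binom n{14}K_0^{14}>0.
$$
Taking invariants, we find $f_*\omega_f=(E^+\boxtimes\CO)\oplus(E^-\boxtimes\CO(1))$. Therefore
$$
\ch_{n-1}(f_*\omega_f)=\frac{\ch_{13}(E^-)}{r!}=\frac76\cdot\frac{K_{X/Y}^n}{n!}.
$$
This proves Theorem \ref{main3}(2).

The coefficient in \eqref{factorial} is at least $n!$ when $g\geq n$, so these fibrations violate \eqref{factorial}. The smooth families of part (1) violate it for $n=14,18,22,\dots$, because $B_n>1$ for these $n$. This completes the proof of Theorem \ref{main3}. \qed

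\end{document}
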